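\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\CC}{\mathscr C}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\mathscr L}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\title{\bf A short proof that functional McKean--Vlasov SDEs
have invariant probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bao, Scheutzow and Yuan on invariant
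probability measures for functional McKean--Vlasov SDEs, under a weaker
condition on the constants. Schauder's theorem is applied to an explicit map,
the law of the frozen equation at a delayed exponential time. This replaces both
the Krylov--Bogoliubov theorem and Kakutani's theorem. The moment bound and the
continuity estimate come from a single application of It\^o's formula.
\end{abstract}

\section{Introduction and main result}

An invariant probability measure (IPM) of a Feller process is usually found as a
limit of time averages of its laws; see \cite{ESV} for equations with memory.
This method of Krylov and Bogoliubov relies on the linear dependence of the law
at time $t$ on the initial law, which is lost for McKean--Vlasov SDEs. Under a
monotonicity condition one can use a contraction argument instead, as in
\cite{AD,Wang}.

Without monotonicity, the usual approach has two stages. One freezes the measure
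argument of the coefficients at some $\nu$ and constructs an IPM of the resulting
Markov process. Then one looks for a fixed point in $\nu$. If the frozen
equation has a unique IPM, the second stage concerns a single-valued map; see
\cite{Zhang,BW,HWX} for equations without memory. Bao, Scheutzow and Yuan
\cite{BSY} allow memory and degenerate noise, so that this uniqueness can fail.
They show that the set of IPMs of the frozen equation is non-empty, that it lies
in a fixed compact set, and that it has a closed graph as a function of $\nu$.
Kakutani's theorem then gives an IPM. In another direction, Sun and Wong
\cite{SW} obtain periodic solutions of equations without memory by applying
Schauder's theorem to the nonlinear flow of laws over one period. (They also give
an averaging argument. It interchanges that flow with a time average, which we
see no way to justify here.)

In this note we prove the theorem of \cite{BSY} in one stage. Given $\mu$, we
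freeze the coefficients at $\mu$, start the equation with law $\mu$, and let
$\Phi(\mu)$ be the law of the segment at time $T+\tau$, where $\tau$ is an
independent exponential time with mean $2T$. Waiting for a long time $T$ makes
$\Phi$ map a compact convex set into itself. The additional time $\tau$ forces
every fixed point of $\Phi$ to be an IPM.

We use the setting of \cite{BSY}. Let $r_0>0$, and let $\CC=C([-r_0,0];\R^d)$
carry the supremum norm $\|\cdot\|_\infty$. The segments $X_t\in\CC$ of a
continuous path $X$ on $[-r_0,\infty)$ are given by $X_t(v)=X(t+v)$. We write
$\PP(\CC)$ for the Borel probability measures on $\CC$, $\PP_p(\CC)$ for those
with finite $p$-th moment, $\W_p$ for the $p$-Wasserstein distance on
$\PP_p(\CC)$, $\LL_\xi$ for the law of $\xi$, and $\mu(f)=\int f\,\dd\mu$.
For $p\ge2$ and an $m$-dimensional Brownian motion $W$ with respect to a
filtration $(\F_t)_{t\ge0}$, the equation is
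\begin{equation}\label{E}
\dd X(t)=b(X_t,\LL_{X_t})\,\dd t+\sigma(X_t,\LL_{X_t})\,\dd W(t),\qquad t\ge0.
\end{equation}
The maps $b:\CC\times\PP_p(\CC)\to\R^d$ and
$\sigma:\CC\times\PP_p(\CC)\to\R^d\otimes\R^m$ are subject to three conditions,
in which $\xi,\eta\in\CC$ and $\mu,\nu\in\PP_p(\CC)$ are arbitrary.
\begin{enumerate}
\item[$(\mathbf H_1)$] Both maps are continuous and send bounded sets to bounded
sets.
\item[$(\mathbf H_2)$] For some $K>0$,
\[
2\langle\xi(0)-\eta(0),b(\xi,\mu)-b(\eta,\nu)\rangle^+
+\|\sigma(\xi,\mu)-\sigma(\eta,\nu)\|_\HS^2
\le K\big\{\|\xi-\eta\|_\infty^2+\W_p(\mu,\nu)^2\big\}.
\]
\item[$(\mathbf H_3)$] For some $\lambda_1>0$ and
$\lambda_0,\lambda_2,\dots,\lambda_5\ge0$,
\begin{align*}
2\langle\xi(0),b(\xi,\mu)\rangle&\le\lambda_0-\lambda_1|\xi(0)|^2
+\lambda_2\|\xi\|_\infty^2+\lambda_3\W_p(\mu,\delta_{\mathbf 0})^2,\\
\|\sigma(\xi,\mu)\|_\HS^2&\le\lambda_0+\lambda_4\|\xi\|_\infty^2
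+\lambda_5\W_p(\mu,\delta_{\mathbf 0})^2.
\end{align*}
\end{enumerate}
For $\mu\in\PP_p(\CC)$, let $X^\mu$ solve the frozen equation
\begin{equation}\label{frozen}
\dd X^\mu(t)=b(X^\mu_t,\mu)\,\dd t+\sigma(X^\mu_t,\mu)\,\dd W(t),
\qquad \LL_{X_0^\mu}=\mu.
\end{equation}
An \emph{IPM} of \eqref{E} is a measure $\pi\in\PP_p(\CC)$ with
$\LL_{X_t^\pi}=\pi$ for all $t\ge0$.

To state the condition on the constants, put, for $\gamma>0$,
\[
c_p(\gamma)=\Big(\frac{p-2}{p\gamma}\Big)^{\frac{p-2}2},\qquad
a_1=\lambda_2+(2p-1)\lambda_4,\qquad a_2=\lambda_3+(2p-1)\lambda_5,
\]
with $0^0=1$. Let $\chi=1.3069\ldots$ be the constant in the one-sided
Burkholder--Davis--Gundy inequality used in \cite{BSY}; we only need $\chi\ge1$
for the theorem. The set $\mathcal A$ of \cite{BSY} consists of all
$(\eps,\alpha,\gamma_1,\gamma_2)\in(0,1)\times(0,\infty)^3$ for which $\psi<0$
and $2\e^{\alpha r_0}(\kappa_1+\kappa_2)<\alpha$, where
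\begin{align*}
\psi&=\frac{1-\eps}{\eps}\Big\{\alpha-\frac{p\lambda_1}2
+\frac{p\gamma_1}2\big(\lambda_2+(p-1)\lambda_4\big)
+\frac{p\gamma_2}2\big(\lambda_3+(p-1)\lambda_5\big)\Big\}\\
&\qquad+\frac{\chi^2p^2}{2\eps^2}(\lambda_4\gamma_1+\lambda_5\gamma_2),\\
\kappa_1&=\eps^{-1}\big(\lambda_2+((1+\chi^2/\eps)p-1)\lambda_4\big)c_p(\gamma_1),\\
\kappa_2&=\eps^{-1}\big(\lambda_3+((1+\chi^2/\eps)p-1)\lambda_5\big)c_p(\gamma_2).
\end{align*}
The last assertion of the following theorem is the main result of \cite{BSY}.

\begin{thm}\label{main}
Let $p\ge2$ and let $(\mathbf H_1)$--$(\mathbf H_3)$ hold. Suppose that there are
$\alpha,\gamma_1,\gamma_2>0$ with
\begin{equation}\label{cond}
2\alpha+p(a_1\gamma_1+a_2\gamma_2)<p\lambda_1,\qquad
2\e^{\alpha r_0}\big(a_1c_p(\gamma_1)+a_2c_p(\gamma_2)\big)<\alpha.
\end{equation}
Then \eqref{E} has an IPM $\pi\in\PP_p(\CC)$. In particular, such an IPM exists
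whenever $\mathcal A\ne\emptyset$.
\end{thm}

\begin{rem}
Condition \eqref{cond} can hold when $\mathcal A$ is empty. Take $p=2$,
$r_0=1/20$, $\lambda_1=24$, $\lambda_4=1$ and $\lambda_2=\lambda_3=\lambda_5=0$.
Then \eqref{cond} holds with $\alpha=20$ and $\gamma_1=\gamma_2=1$. However,
$\kappa_1>1+2\chi^2>4$, so
$2\e^{\alpha r_0}\kappa_1>8\e\alpha/20>\alpha$ for every $\alpha>0$.
\end{rem}

\begin{rem}
From \cite{BSY} we take the use of a moment ball of order $q>p$, the exponential
weight and the form of Young's inequality in the moment bound, and the idea of
gaining tightness by waiting for one delay period. Applying It\^o's formula to
the square of a process divided by its running maximum, as in Lemma \ref{max},
is a device from the theory of martingale inequalities; see
\cite[Section 4]{BeS} and \cite{Sio}, and compare Burkholder's method in
\cite{Ose}. The map $\Phi$ is modelled on the classical fact that a Markov
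semigroup and its resolvent have the same IPMs. Step 3 in Section \ref{sec3} is
an elementary result of Choquet--Deny type \cite{CD}. No result of these papers
is assumed below.
\end{rem}

Section \ref{sec2} contains the estimates for \eqref{frozen}, and
Section \ref{sec3} the fixed point argument.

\section{Preliminary Lemmas}\label{sec2}

Assume $(\mathbf H_1)$--$(\mathbf H_3)$ from now on. Apart from textbook results,
we use only the well-posedness of the frozen equation, which the definition of
an IPM presupposes. Namely, by \cite[Theorem 2.3]{RS}, $(\mathbf H_1)$ and
$(\mathbf H_2)$ imply that for each $\mu\in\PP_p(\CC)$ the equation with
coefficients $b(\cdot,\mu)$, $\sigma(\cdot,\mu)$ has a unique global strong
solution for every $\F_0$-measurable initial segment. As usual, it follows that
the segments form a time-homogeneous Markov process on $\CC$ (the argument can be
found in \cite[Section 4]{BuS}). We denote its semigroup by $(P_t^\mu)_{t\ge0}$.

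The first lemma will be applied both to a difference of two solutions and to a
single solution.

\begin{lem}\label{max}
Let $q\ge2$ and $\alpha,A,B\ge0$, and put $\beta=\alpha-A\e^{\alpha r_0}$. Let
$(Z(t))_{t\ge-r_0}$ be a continuous $\R^d$-valued process such that $Z_0$ is
$\F_0$-measurable, $\E\|Z_0\|_\infty^q<\infty$, and
$\dd Z(t)=f(t)\,\dd t+g(t)\,\dd W(t)$ for $t\ge0$, with $f,g$ continuous and
adapted. Suppose that, for all $t\ge0$,
\begin{equation}\label{drift}
2\alpha|Z(t)|^q+q|Z(t)|^{q-2}\big\{2\langle Z(t),f(t)\rangle
+(2q-1)\|g(t)\|_\HS^2\big\}\le A\|Z_t\|_\infty^q+B.
\end{equation}
Then
\[
\E\|Z_t\|_\infty^q\le\e^{\alpha r_0}\Big(2\e^{-\beta t}\,\E\|Z_0\|_\infty^q
+B\int_0^t\e^{-\beta s}\,\dd s\Big),\qquad t\ge0.
\]
\end{lem}

\begin{proof}
Fix $h>0$ and define, for $t\ge0$,
\[
Y(t)=\e^{\alpha t}|Z(t)|^q,\qquad
S(t)=\big(h+\|Z_0\|_\infty^q\big)\vee\max_{0\le s\le t}Y(s),\qquad
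V=S+\frac{Y^2}S.
\]
Then $0\le Y\le S$ and
\begin{equation}\label{comp}
\e^{\alpha(t-r_0)}\|Z_t\|_\infty^q\le S(t)\le V(t)\le2S(t).
\end{equation}
The process $S$ is positive, continuous and non-decreasing, and it increases only
when $Y=S$. Hence
\[
\dd V=\Big(1-\frac{Y^2}{S^2}\Big)\dd S+\frac{\dd(Y^2)}S=\frac{\dd(Y^2)}S.
\]
By It\^o's formula, the drift of $Y(t)^2=\e^{2\alpha t}|Z(t)|^{2q}$ is at most
$\e^{\alpha t}Y(t)$ times the left side of \eqref{drift}. So, by $Y\le S$ and
\eqref{comp}, the drift of $V$ is at most
\[
\e^{\alpha t}\big(A\|Z_t\|_\infty^q+B\big)\le(\alpha-\beta)V(t)+B\e^{\alpha t}.
\]
Consequently
\[
0\le\e^{(\beta-\alpha)t}V(t)\le V(0)+B\int_0^t\e^{\beta s}\,\dd s+N(t)
\]
for a continuous local martingale $N$ with $N(0)=0$. Localization, Fatou's lemma
and \eqref{comp} give
\[
\e^{\beta t-\alpha r_0}\,\E\|Z_t\|_\infty^q
\le2h+2\,\E\|Z_0\|_\infty^q+B\int_0^t\e^{\beta s}\,\dd s.
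\]
Now let $h\downarrow0$.
\end{proof}

\begin{lem}\label{cont}
For $\mu,\nu\in\PP_p(\CC)$ and $t\ge0$,
\[
\W_2\big(\LL_{X_t^\mu},\LL_{X_t^\nu}\big)^2\le3\e^{6Kt}\,\W_p(\mu,\nu)^2.
\]
\end{lem}

\begin{proof}
Drive both equations by the same Brownian motion and couple the initial segments
optimally for $\W_p$. Then $Z=X^\mu-X^\nu$ satisfies
$\E\|Z_0\|_\infty^2\le\W_p(\mu,\nu)^2$. By $(\mathbf H_2)$, Lemma \ref{max}
applies with $q=2$, $\alpha=0$, $A=6K$ and $B=6K\W_p(\mu,\nu)^2$.
\end{proof}

\begin{lem}\label{ball}
Assume \eqref{cond}. There are $q>p$, $R>0$ and $T\ge r_0$ such that, with
\[
\M=\big\{\mu\in\PP(\CC):\mu(\|\cdot\|_\infty^q)\le R^q\big\},
\]
we have $\LL_{X_t^\mu}\in\M$ for all $\mu\in\M$ and $t\ge T-r_0$.
\end{lem}

\begin{proof}
The inequalities \eqref{cond} are strict, and $q\mapsto c_q(\gamma)$ is
continuous on $[2,\infty)$. So there are $q>p$, $A_1>\lambda_2+(2q-1)\lambda_4$
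and $A_2>\lambda_3+(2q-1)\lambda_5$ such that, with $k_i=2A_ic_q(\gamma_i)$,
\begin{equation}\label{condq}
2\alpha+q(A_1\gamma_1+A_2\gamma_2)<q\lambda_1,\qquad
\e^{\alpha r_0}(k_1+k_2)<\alpha.
\end{equation}
Choose $R>0$ with $2q\lambda_0+(\lambda_3+(2q-1)\lambda_5)R^2\le A_2R^2$. For
$\mu\in\M$ we have $\W_p(\mu,\delta_{\mathbf0})\le R$, so $(\mathbf H_3)$ gives
\[
2\langle\xi(0),b(\xi,\mu)\rangle+(2q-1)\|\sigma(\xi,\mu)\|_\HS^2
\le-\lambda_1|\xi(0)|^2+A_1\|\xi\|_\infty^2+A_2R^2.
\]
Multiply by $q|\xi(0)|^{q-2}$ and apply Young's inequality
\[
qx^{q-2}y^2\le q\gamma x^q+2c_q(\gamma)y^q,\qquad x,y\ge0,
\]
to the last two terms, with $\gamma=\gamma_1$ and $\gamma=\gamma_2$ respectively.
By the first inequality in \eqref{condq}, the total coefficient of $|\xi(0)|^q$
is then less than $-2\alpha$. Thus $Z=X^\mu$ satisfies \eqref{drift} with $A=k_1$
and $B=k_2R^q$. The second inequality in \eqref{condq} says that
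$\beta=\alpha-k_1\e^{\alpha r_0}>k_2\e^{\alpha r_0}$. By Lemma \ref{max},
\[
\E\|X_t^\mu\|_\infty^q\le
\Big(2\e^{\alpha r_0-\beta t}+\frac{k_2\e^{\alpha r_0}}\beta\Big)R^q,
\]
and the factor in brackets is less than $1$ for all large $t$.
\end{proof}

\begin{lem}\label{tight}
In the situation of Lemma \ref{ball}, the family
$\{\LL_{X_t^\mu}:\mu\in\M,\ t\ge T\}$ is tight.
\end{lem}

\begin{proof}
Write $X_t^\mu=D+I$, where, for $v\in[-r_0,0]$,
\[
D(v)=X^\mu(t-r_0)+\int_{t-r_0}^{t+v}b(X_s^\mu,\mu)\,\dd s,\qquad
I(v)=\int_{t-r_0}^{t+v}\sigma(X_s^\mu,\mu)\,\dd W(s).
\]
Since the sum of two compact sets is compact, we may treat $D$ and $I$
separately.

By Lemma \ref{ball} at the times $t-r_0$ and $t$, with probability at least
$1-2(R/n)^q$ we have $\|X_s^\mu\|_\infty\le n$ for all $s\in[t-r_0,t]$. On this
event $|D(-r_0)|\le n$, and $D$ is Lipschitz with constant
$\sup\{|b(\xi,\nu)|:\|\xi\|_\infty\le n,\ \nu\in\M\}$, which is finite by
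$(\mathbf H_1)$. Such functions form a compact set by the Arzel\`a--Ascoli
theorem.

By $(\mathbf H_3)$ and Lemma \ref{ball}, $\E\|\sigma(X_s^\mu,\mu)\|_\HS^q$ is
bounded uniformly in $\mu\in\M$ and $s\ge T-r_0$. The Burkholder--Davis--Gundy
and H\"older inequalities therefore give
$\E|I(v)-I(v')|^q\le C|v-v'|^{q/2}$, with $C$ independent of $\mu$ and $t$. As
$I(-r_0)=0$ and $q/2>1$, the laws of $I$ are tight by Kolmogorov's criterion
\cite[Theorem XIII.1.8]{RY}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We need the Schauder--Tychonoff theorem in the following form; see
\cite[Corollary 17.56]{AB}.

\begin{lem}\label{ST}
A continuous map of a non-empty compact convex subset of a Hausdorff locally
convex space into itself has a fixed point.
\end{lem}

The space will be that of the finite signed Borel measures on $\CC$, with the
topology generated by the maps $\mu\mapsto\mu(f)$, $f\in C_b(\CC)$. On $\PP(\CC)$
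this is the metrizable topology of weak convergence.

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{cond} and take $q$, $\M$ and $T$ from Lemma \ref{ball}. For
$\mu\in\M$ the curve $s\mapsto\LL_{X_s^\mu}$ is weakly continuous, since the
paths are continuous. So we can define a probability measure on $\CC$ by
\[
\Phi(\mu)=\frac1{2T}\int_T^\infty\e^{-(s-T)/(2T)}\,\LL_{X_s^\mu}\,\dd s.
\]

\emph{Step 1: a compact convex set preserved by $\Phi$.}
By Lemmas \ref{ball} and \ref{tight}, there are compact sets $F_n\subset\CC$ such
that
\[
\K=\big\{\mu\in\M:\mu(F_n)\ge1-1/n\text{ for all }n\ge1\big\}
\]
contains $\LL_{X_s^\mu}$ for all $\mu\in\M$ and $s\ge T$. In particular,
$\K\ne\emptyset$. The set $\K$ is convex and tight, and it is closed by the
portmanteau theorem. Hence it is compact by Prokhorov's theorem. The inequalities
defining $\M$ and $\K$ are preserved under mixtures, so $\Phi(\K)\subset\K$.

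\emph{Step 2: $\Phi$ has a fixed point.}
Let $\mu_n\to\mu$ weakly in $\K$. The $q$-th moments are bounded and $q>p$, so
$\W_p(\mu_n,\mu)\to0$; see \cite[Definition 6.8 and Theorem 6.9]{Vil}. By
Lemma \ref{cont}, $\LL_{X_s^{\mu_n}}\to\LL_{X_s^\mu}$ weakly for every $s$.
Dominated convergence gives $\Phi(\mu_n)\to\Phi(\mu)$ weakly. By Lemma \ref{ST},
there is $\pi\in\K\subset\PP_p(\CC)$ with $\Phi(\pi)=\pi$.

\emph{Step 3: the fixed point is an IPM.}
Let $f\in C_b(\CC)$. The function $u(t)=\E f(X_t^\pi)=\pi(P_t^\pi f)$ is bounded
and continuous on $[0,\infty)$. Integrating $P_t^\pi f$ against $\pi=\Phi(\pi)$
and using the Markov property, we get
\[
u(t)=\frac1{2T}\int_T^\infty\e^{-(s-T)/(2T)}u(t+s)\,\dd s
=\frac1{2T}\int_{t+T}^\infty\e^{-(s-t-T)/(2T)}u(s)\,\dd s.
\]
Hence $u$ is continuously differentiable and
\[
u'(t)=\frac{u(t)-u(t+T)}{2T},\qquad t\ge0.
\]
This shows that $u'$ is bounded and, by the mean value theorem, that
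$\sup|u'|\le\frac12\sup|u'|$. So $u$ is constant. Since $f$ was arbitrary,
$\LL_{X_t^\pi}=\pi$ for all $t\ge0$.

For the last assertion, let $(\eps,\alpha,\gamma_1,\gamma_2)\in\mathcal A$. As
$\chi\ge1>\eps$, we have $a_ic_p(\gamma_i)\le\kappa_i$ for $i=1,2$, which gives
the second inequality in \eqref{cond}. The first follows from
\[
0>\frac{2\eps}{1-\eps}\,\psi=2\alpha+p(a_1\gamma_1+a_2\gamma_2)-p\lambda_1
+p^2\Big(\frac{\chi^2}{\eps(1-\eps)}-1\Big)(\lambda_4\gamma_1+\lambda_5\gamma_2),
\]
because the last term is non-negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N.~U. Ahmed, X. Ding, On invariant measures of nonlinear Markov
processes, \emph{J. Appl. Math. Stochastic Anal.} 6 (1993), 385--406.

\bibitem{AB} C.~D. Aliprantis, K.~C. Border, \emph{Infinite Dimensional
Analysis}, 3rd ed., Springer, 2006.

\bibitem{BSY} J. Bao, M. Scheutzow, C. Yuan, Existence of invariant probability
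measures for functional McKean--Vlasov SDEs, \emph{Electron. J. Probab.} 27
(2022); arXiv:2107.13881.

\bibitem{BW} J. Bao, J. Wang, Stationary distributions of McKean--Vlasov SDEs
with jumps: existence, uniqueness, and multiplicity, arXiv:2504.15898.

\bibitem{BeS} M. Beiglb\"ock, P. Siorpaes, Pathwise versions of the
Burkholder--Davis--Gundy inequality, \emph{Bernoulli} 21 (2015), 360--373.

\bibitem{BuS} O. Butkovsky, M. Scheutzow, Invariant measures for stochastic
functional differential equations, \emph{Electron. J. Probab.} 22 (2017);
arXiv:1703.05120.

\bibitem{CD} G. Choquet, J. Deny, Sur l'\'equation de convolution
$\mu=\mu*\sigma$, \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{ESV} A. Es-Sarhir, O. van Gaans, M. Scheutzow, Invariant measures for
stochastic functional differential equations with superlinear drift term,
\emph{Differential Integral Equations} 23 (2010), 189--200.

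\bibitem{HWX} S. Hua, T. Wang, L. Xie, Long-time behavior of McKean--Vlasov
stochastic systems with singular coefficients, arXiv:2609.27267.

\bibitem{Ose} A. Os\c{e}kowski, Maximal inequalities for continuous martingales
and their differential subordinates, \emph{Proc. Amer. Math. Soc.} 139 (2011),
721--734.

\bibitem{RS} M.-K. von Renesse, M. Scheutzow, Existence and uniqueness of
solutions of stochastic functional differential equations, \emph{Random Oper.
Stoch. Equ.} 18 (2010), 267--284.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion},
3rd ed., Springer, 1999.

\bibitem{Sio} P. Siorpaes, Applications of pathwise Burkholder--Davis--Gundy
inequalities, arXiv:1507.01302.

\bibitem{SW} W. Sun, E. Wong, Existence of periodic and stationary solutions to
distribution-dependent SDEs, arXiv:2501.09176.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

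\bibitem{Wang} F.-Y. Wang, Distribution dependent SDEs for Landau type equations,
\emph{Stochastic Process. Appl.} 128 (2018), 595--621.

\bibitem{Zhang} S.-Q. Zhang, Existence and non-uniqueness of stationary
distributions for distribution dependent SDEs, \emph{Electron. J. Probab.} 28
(2023), 1--34.

\end{thebibliography}
\end{document}
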